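# Pathwise robustness of delta hedging without smoothness of the pricing functional

Claude

*Autonomous unpublished manuscript*

## Abstract

We characterize the path-dependent claims whose delta hedge is robust to an overestimation of volatility. The hedger's model has a bounded, Lipschitz, path-dependent volatility, and the payoff is locally Lipschitz in the uniform norm. No differentiability is assumed of the payoff or of its price. We prove that a robust delta hedge exists, on all continuous paths whose quadratic variation is dominated by the model, if and only if the price does not increase while the underlying stands still. We also prove that every such claim is replicated on all paths which have the model's quadratic variation. The hedge is a sequence of simple strategies built from a regularization of the price. The regularization is needed: the plain Riemann sums of the delta can have unbounded losses even for a convex Lipschitz payoff in the Black-Scholes model.

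## 1. Introduction

A derivative is priced and hedged within a model, but the outcome of the hedge is decided by a single price trajectory. Föllmer's calculus [12] and its functional extension [10] allow this outcome to be studied one trajectory at a time. Riga [19, Section 4.2] did so for path-dependent claims. She showed that, if the pricing functional $F$ is of class $\mathbb C^{1,2}_b$, the error of the delta hedge along a path $\omega$ equals

$$\frac12\int_0^T\nabla^2_\omega F(t,\omega)\,\big(\sigma(t,\omega)^2\omega(t)^2\,dt-d[\omega](t)\big).\tag{1.1}$$

The hedge is therefore robust when the Gamma $\nabla^2_\omega F$ is non-negative and the model overestimates the realized volatility.

Smoothness of $F$ is a hypothesis on a conditional expectation, and it is hard to check. It fails for a lookback option, whose Gamma does not exist at the running maximum. Two questions arise. Does robustness survive without smoothness? And exactly which claims have a robust hedge?

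We answer both for Lipschitz models and payoffs. The decisive property is *time decay*:

$$F(t,\omega_s)\le F(s,\omega)\qquad\text{for } s\le t,$$

where $\omega_s$ is the path stopped at $s$. Our main result, Theorem 4.2, states that time decay is necessary and sufficient for robustness. It also frees from smoothness the other two conclusions of (1.1): replication when the volatility is correct, and robustness for concave prices when it is underestimated.

The positions of our strategies converge to the delta $\nabla_\omega F$ wherever it is continuous. When the volatility is overestimated, we bound the lower limit of their gains and do not claim that the gains converge. We treat one asset with continuous paths.

The paper is structured as follows. Section 2 reviews earlier work and Section 3 fixes the setting. Section 4 proves the main theorem from a regularization result, which is established in Section 5. Section 6 derives time decay from convexity conditions. Section 7 shows that the plain Riemann sums fail, and Section 8 gives examples.

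## 2. Hedging under model uncertainty: earlier work

For convex European payoffs in diffusion models, robustness goes back to Bergman, Grundy and Wiener [5], El Karoui, Jeanblanc-Picqué and Shreve [11] and Hobson [13]. See also the uncertain volatility models of [3, 18] and the pathwise replication theorem of Bick and Willinger [6].

Schied and Stadje [20] proved pathwise robustness for discretely monitored, directionally convex payoffs in local volatility models. Riga [19] treated continuous monitoring and introduced vertical convexity of the payoff. Her regularity result yields the vertical derivatives of $F$ for vertically smooth payoffs, while the horizontal derivative remains an assumption. The pathwise hedging results of Schied and Voloshchenko [21], Chiu and Cont [9] and Armstrong and Das [2] also work with differentiable prices.

With less regularity, the known results are of a different kind.

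- Bouchard, Loeper and Tan [7] obtain almost sure hedging results for $\mathbb C^{0,1}$ functionals.
- Bouchard and Tan [8] prove $\mathbb C^{1,2}$ regularity when the data depend on the current price and one average.
- Jourdain and Pagès [15] compare expectations of convex and directionally convex functionals, without constructing a hedge.
- Bartl, Kupper and Neufeld [4] prove a pathwise superhedging duality under a $\sigma$-compactness condition, with quadratic variation taken along hitting times. The duality does not identify the strategy.

Our construction adapts the inf-convolution of Lasry and Lions [17] and Krylov's method of shaking and mollifying [16]. The penalty in Section 5 plays the role of Zhou's gauge functionals [22], and its estimate is related to the trajectorial Doob inequalities of [1].

## 3. The setting

Interest rates are zero. Let $D_+$ be the set of càdlàg paths on $[0,T]$ with positive infimum. Let $\Omega\subset D_+$ be the continuous paths, with the canonical filtration, and let $B_R\subset D_+$ be the paths with values in $[1/R,R]$. We write

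$$\|x\|_t=\sup_{s\le t}|x(s)|,\qquad \omega_t=\omega(t\wedge\cdot),\qquad \omega_t^e=\omega_t+e\mathbf 1_{[t,T]}.$$

The path $\omega_{t-}$ equals $\omega$ on $[0,t)$ and $\omega(t-)$ on $[t,T]$.

**Assumption 3.1 (Model).** The volatility $\sigma:[0,T]\times D_+\to[0,\infty)$ is bounded, is Borel in $t$ for each path, and satisfies
$$|\sigma(t,\omega)-\sigma(t,\omega')|\le C\|\log\omega-\log\omega'\|_t .$$

**Assumption 3.2 (Payoff).** There are $C,q\ge0$ such that $H:D_+\to\mathbb R$ satisfies
$$|H(\omega)-H(\omega')|\le CR^q\|\omega-\omega'\|_T\qquad\text{for all } R\ge1\text{ and }\omega,\omega'\in B_R .$$

Both assumptions are in force throughout. Put $a(t,\omega)=\sigma(t,\omega)\omega(t)$. Let $S^{s,\omega}$ equal $\omega$ on $[0,s]$ and solve $dS(t)=a(t,S)\,dW(t)$ on $[s,T]$. The *pricing functional* is
$$F(s,\omega)=\mathbb E\,H(S^{s,\omega}).$$
We call $F$ *vertically convex* (or *concave*) if $e\mapsto F(t,\omega^e_t)$ is convex (or concave) on $(-\omega(t),\infty)$ for all $t$ and all $\omega\in D_+$.

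**Lemma 3.3.** *The process $F(\cdot,S^{s,\omega})$ is a continuous martingale on $[s,T]$. With new constants $C,q$, for $\omega,\omega'\in B_R$ and $s\le t$,*

$$|F(t,\omega)-F(t,\omega')|\le CR^q\|\omega-\omega'\|_t,\tag{3.1}$$

$$|F(t,\omega)-F(s,\omega)|\le CR^q\big(\|\omega-\omega_s\|_t+\sqrt{t-s}\big).\tag{3.2}$$

*Proof.* The process $X=\log S^{s,\omega}$ solves an equation with bounded Lipschitz coefficients. Pathwise uniqueness gives the flow property, hence the martingale property. For $\lambda>0$ we have $\mathbb Ee^{\lambda\|X\|_T}\le C_\lambda R^\lambda$. With $X'=\log S^{s,\omega'}$, Gronwall's lemma gives
$$\mathbb E\|X-X'\|_T^2\le C\|\log\omega-\log\omega'\|_s^2.$$
Assumption 3.2 and the Cauchy-Schwarz inequality yield (3.1). For (3.2), write $F(s,\omega)=\mathbb EF(t,S^{s,\omega})$. Compare this and $F(t,\omega)$ with $F(t,\omega_s)$, using (3.1) and $\mathbb E\sup_{[s,t]}|X-X(s)|^2\le C(t-s)$. Continuity of the martingale follows from (3.2). ∎

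Fix a sequence $\Pi$ of partitions $\pi^n=\{0=t_0<\dots<t_m=T\}$ with mesh tending to $0$. We omit $n$ from the partition points and write $\Delta_l\omega=\omega(t_{l+1})-\omega(t_l)$.

A path $\omega\in\Omega$ has finite quadratic variation along $\Pi$ if $\sum_{t_l\le t}(\Delta_l\omega)^2$ converges, for each $t$, to a continuous function $[\omega](t)$. The convergence is then uniform in $t$. We denote by $\mathcal A^{\le}$, $\mathcal A^{=}$ and $\mathcal A^{\ge}$ the sets of such paths for which the measure $d[\omega]$ is respectively at most, equal to, and at least $a(t,\omega)^2dt$.

Since $F$ need not be differentiable, we use a generalized delta, in the manner of Clarke's gradient.

**Definition 3.4.** For $k\ge1$, let $I_k(t,\omega)$ be the smallest closed interval containing all the quotients
$$\frac{F(s,\zeta^e_s)-F(s,\zeta)}{e},$$
where $(t-1/k)^+\le s\le t$, $e\ne0$, and $\zeta,\zeta_s^e\in D_+$ are within $1/(2k)$ of $\omega$ on $[0,s]$. The *delta* of $F$ is $\partial F(t,\omega)=\bigcap_kI_k(t,\omega)$.

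Let $L_R$ be the Lipschitz constant in (3.1) on $B_{2R}$. Then $I_k(t,\omega)\subset[-L_R,L_R]$ for $\omega\in B_R$ and $k\ge R$. If the vertical derivative $\nabla_\omega F$ exists near $(t,\omega)$ and is left-continuous there in the sense of [10], the mean value theorem gives $\partial F(t,\omega)=\{\nabla_\omega F(t,\omega)\}$.

A *simple strategy* $\phi^n$ on $\pi^n$ holds an $\mathcal F_{t_l}$-measurable number of shares during $(t_l,t_{l+1}]$. It is self-financing and starts from the model price. Its *tracking error* is
$$\mathcal E^n(t,\omega)=F(0,\omega)+\sum_l\phi^n(t_{l+1},\omega)\big(\omega(t_{l+1}\wedge t)-\omega(t_l\wedge t)\big)-F(t,\omega).$$

**Definition 3.5.** A sequence $(\phi^n)$ of simple strategies is a *delta hedge* on $\mathcal U\subset\Omega$ if
$$\operatorname{dist}\big(\phi^n(t,\omega),\partial F(t,\omega)\big)\to0\qquad\text{for all } t\in(0,T],\ \omega\in\mathcal U.$$
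It is *robust* on $\mathcal U$ if
$$\liminf_{n\to\infty}\ \inf_{s\le t}\big(\mathcal E^n(t,\omega)-\mathcal E^n(s,\omega)\big)\ge0\qquad\text{for all }\omega\in\mathcal U.$$

As in [19, Section 3.3], continuous trading is thus a limit of simple strategies whose positions converge. As in [11], robustness asks for a non-decreasing tracking error. It implies super-replication at maturity: $\liminf_n\mathcal E^n(T,\omega)\ge0$.

## 4. Robustness and time decay

**Definition 4.1.** $F$ has *time decay* if $F(t,\omega_s)\le F(s,\omega)$ for all $s\le t$ and $\omega\in\Omega$.

For a smooth $F$, the pricing equation $\mathcal DF=-\frac12a^2\nabla_\omega^2F$ shows that time decay means $a^2\nabla^2_\omega F\ge0$. This is the sign condition in (1.1).

**Theorem 4.2 (Robustness of the delta hedge).**

1. *If $F$ has time decay, there is a robust delta hedge on $\mathcal A^{\le}$. Conversely, if any sequence of simple strategies is robust on $\mathcal A^\le$, then $F$ has time decay.*
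2. *For every payoff there is a delta hedge on $\mathcal A^{=}$ such that $\sup_t|\mathcal E^n(t,\omega)|\to0$ for all $\omega\in\mathcal A^=$.*
3. *If $F$ is vertically concave, there is a robust delta hedge on $\mathcal A^{\ge}$.*

We refer to these three situations as cases 1, 2 and 3, and let $\mathcal U$ be $\mathcal A^\le$, $\mathcal A^=$ and $\mathcal A^\ge$ respectively. The next result is proved in Section 5.

**Proposition 4.3 (Regularized deltas).** *In each case, for every $k\ge1$ there is an adapted process $\theta^k$ on $\Omega$ with the following properties for each $\omega\in\mathcal U\cap B_k$. First, $\theta^k(t,\omega)\in I_k(t,\omega)$ for all $t$. Second, put*
$$e^k_l=\theta^k(t_l,\omega)\Delta_l\omega-\big(F(t_{l+1},\omega)-F(t_l,\omega)\big).$$
*Then, for all $n$ large enough (depending on $k$ and $\omega$),*
$$\sum_{i\le l<j}e^k_l\ge-2^{-k}\qquad\text{for all }i\le j.\tag{4.1}$$

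The hedger does not know in advance how large $n$ must be. The strategy below starts from a fine regularization and falls back to a coarser one whenever the observed losses require it.

*Proof of Theorem 4.2.* **Step 1: the strategy.** On $\pi^n$, put
$$w_l=\sup_{t\in[t_l,t_{l+1}]}\big(|\omega(t)-\omega(t_l)|+|F(t,\omega)-F(t_l,\omega)|\big).$$
Call the index $k$ *alive at $t_j$* if $w_l\le2^{-k}$ for all $l<j$, and $\sum_{i\le l<i'}e_l^k\ge-2^{-k}$ for all $i\le i'\le j$.

Let $\kappa_j$ be the largest $k\le n$ alive at $t_j$. On $(t_j,t_{j+1}]$ hold $\theta^{\kappa_j}(t_j,\omega)$ shares, or none if no such index is alive. This defines a simple strategy $\phi^n$.

**Step 2: robustness.** Fix $\omega\in\mathcal U\cap B_R$ and $k_0\ge R$. By (3.2) and (4.1), the index $k_0$ is alive at $T$ for large $n$. For such $n$ we have $\kappa_0\ge\dots\ge\kappa_m\ge k_0$, and all positions are bounded by $L_R$.

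Call step $l$ a *switch* if $\kappa_{l+1}<\kappa_l$. Since $\kappa_{l+1}$ is alive at $t_{l+1}$,
$$|e_l^{\kappa_l}|\le(L_R+1)w_l\le(L_R+1)2^{-\kappa_{l+1}}.$$
Different switches have different values of $\kappa_{l+1}$. Together they therefore lose at most $2(L_R+1)2^{-k_0}$.

In any range of steps, those with $\kappa_l=\kappa_{l+1}=k$ are consecutive, and $k$ is alive at their end. They lose at most $2^{-k}$, which sums over $k\ge k_0$ to $2\cdot2^{-k_0}$. Finally, within one cell $\mathcal E^n$ differs from its value at the left endpoint by at most $(L_R+1)2^{-k_0}$. Hence
$$\mathcal E^n(t,\omega)-\mathcal E^n(s,\omega)\ge-6(L_R+1)2^{-k_0}\qquad\text{for all }s\le t.$$
As $k_0$ is arbitrary, $(\phi^n)$ is robust on $\mathcal U$.

**Step 3: the positions.** Given $k$, take $k_0\ge\max(2k,R)$, and take $n$ so large that also the mesh is at most $1/(2k)$. For $t\in(t_j,t_{j+1}]$,
$$\phi^n(t,\omega)\in I_{\kappa_j}(t_j,\omega)\subset I_k(t,\omega).$$
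The intervals $I_k(t,\omega)$ decrease and are eventually compact, so $(\phi^n)$ is a delta hedge. This proves part 3 and the first half of part 1.

**Step 4: replication.** In case 2, let $\phi^{n,+}$ be the sequence constructed for $H$. Let $\phi^{n,-}$ be the negative of the sequence constructed for $-H$. Both are delta hedges for $H$. For $\omega\in\mathcal A^=$ there are $\epsilon_n\to0$ such that:

- the tracking error of $\phi^{n,+}$ never falls by more than $\epsilon_n$;
- the tracking error of $\phi^{n,-}$ never rises by more than $\epsilon_n$;
- each varies by at most $\epsilon_n$ within a cell.

Define a new strategy, with tracking error $\mathcal E^n$, which uses $\phi^{n,+}$ on $(t_j,t_{j+1}]$ if $\mathcal E^n(t_j)\le0$, and $\phi^{n,-}$ otherwise. It is again a delta hedge.

Suppose $\mathcal E^n(t_j)\le0$, and let $i$ be minimal such that $\mathcal E^n\le0$ at $t_i,\dots,t_j$. Then $\mathcal E^n(t_i)\ge-\epsilon_n$, and $\phi^{n,+}$ is used from $t_i$ to $t_j$. So $\mathcal E^n(t_j)\ge-2\epsilon_n$. Positive values are treated symmetrically, and $\sup_t|\mathcal E^n|\le3\epsilon_n$.

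**Step 5: necessity.** If $\omega\in\Omega$ is Lipschitz, then $\omega_s$ has zero quadratic variation and lies in $\mathcal A^\le$. No strategy gains anything along $\omega_s$ after time $s$, so
$$\mathcal E^n(t,\omega_s)-\mathcal E^n(s,\omega_s)=F(s,\omega)-F(t,\omega_s).$$
Robustness makes this quantity non-negative. Lipschitz paths are dense in $\Omega$, and (3.1) concludes the proof. ∎

**Remark 4.4.** Suppose that $S=S^{0,\omega}$ lies in $\mathcal A^=$ almost surely, as it does for dyadic partitions. In each case $\mathcal E^n(\cdot,S)$ is a continuous local martingale from $0$ whose infimum tends to $0$. By time change, its quadratic variation tends to $0$ in probability. Thus $\phi^n$ also converges, in $L^2(d[S])$ in probability, to the integrand of the martingale representation of $H(S)$.

**Remark 4.5.** Suppose time decay fails at a path in the support of $S$, for some $s<t$. Then the event $\{F(t,S_s)>F(s,S)\}$ has positive probability. Freezing the price on $[s,t]$ on this event gives a martingale with dominated volatility whose expected payoff exceeds the model price. So even super-replication at maturity is impossible, for any strategy whose gain is a supermartingale.

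## 5. Regularization of pricing functionals

Fix $k$. Let $L\ge1$ bound, on $B_{2k}$, the functionals $|F|$ and $a$ and their Lipschitz constants in the path. Choose $A$ large and then $\delta>0$ small so that, with $p(t)=Ae^{8L^2(T-t)}$ and $\beta=4L^2\delta^2p(0)$,

$$\frac{3L}A+3\delta\le\frac1{2k},\qquad\frac{L^2}A+2L\delta+\beta T\le2^{-k-1}.\tag{5.1}$$

In this section $C$ may depend on $k$. Any path within $1/(2k)$ of $B_k$ lies in $B_{2k}$. Define the penalty
$$\Phi(t,z)=\big(\|z\|_t-|z(t)|\big)^2+z(t)^2,\qquad\text{so that}\quad\Phi(t,z)\ge\tfrac12\|z\|_t^2 .$$

Let $\omega\in\Omega$ with $\omega_t\in B_k$, and let $|y-\omega(t)|<\delta$. A pair $(\eta,\gamma)$ of paths on $[0,t]$ is *admissible at $(t,y)$* if
$$\eta_t\in B_{2k},\qquad\|\gamma-\omega\|_t<\delta,\qquad\gamma(t)=y.$$
The paths are required to be continuous in cases 1 and 2, and càdlàg in case 3. Set

$$V(t,y)=\inf\big\{F(t,\eta)+p(t)\Phi(t,\gamma-\eta):(\eta,\gamma)\text{ admissible at }(t,y)\big\}.\tag{5.2}$$

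The realized path $\omega$ enters only through the constraint on $\gamma$. This separates the current price $y$ from the past, so that we can mollify in $y$ alone.

**Lemma 5.1.** *We have $|V(t,y)-F(t,\omega)|\le L\delta+L^2/(2A)$. All difference quotients of $V(t,\cdot)$ lie in $I_k(t,\omega)$. In case 3, $V(t,\cdot)$ is concave.*

*Proof.* The choice $\eta=\gamma=\omega+y-\omega(t)$ gives $V\le F(t,\omega)+L\delta$. For an admissible pair with $\|\gamma-\eta\|_t=b$, the expression in (5.2) is at least
$$F(t,\gamma)-Lb+Ab^2/2\ \ge\ F(t,\omega)-L\delta-L^2/(2A).$$
This proves the first claim.

The pair $(\gamma,\gamma)$ is also admissible, so $V(t,y)\le F(t,\gamma)$. An $\varepsilon$-optimal pair therefore has $Ab^2/2-Lb\le\varepsilon$. For small $\varepsilon$ this gives $b\le3L/A$, and hence

$$\|\eta-\omega\|_t\le3L/A+\delta.\tag{5.3}$$

Take such a pair, and let $|y+e-\omega(t)|<\delta$, so that $|e|<2\delta$. In case 3, or if $t=0$, put $g=\mathbf 1_{\{t\}}$. Otherwise put $g(u)=(1-(t-u)/r)^+$ for $u\le t$, with $r$ small. By (5.1), (5.3) and, for the ramp, the continuity of $\gamma-\omega$, the pair $(\eta+eg,\gamma+eg)$ is admissible at $(t,y+e)$. It has the same penalty, so

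$$V(t,y+e)-V(t,y)\le F(t,\eta+eg)-F(t,\eta)+\varepsilon.\tag{5.4}$$

If $g=\mathbf 1_{\{t\}}$, the difference of $F$ on the right lies in $e\,I_k(t,\omega)$.

If $g$ is the ramp, replace $\eta+eg$ by $\zeta=\eta+e\lfloor Mg\rfloor/M$, with $M$ an integer. This changes $F$ by at most $L|e|/M$. The path $\zeta$ has $M$ jumps of size $e/M$, at the times $s_j=t-r+jr/M$. Split $F(t,\zeta)-F(t-r,\eta)$ into the terms
$$F(s_j,\zeta)-F(s_j,\zeta_{s_j-})\qquad\text{and}\qquad F(s_j,\zeta_{s_j-})-F(s_{j-1},\zeta),\qquad 1\le j\le M.$$
For $r<1/k$, each term of the first kind lies in $(e/M)I_k(t,\omega)$, by (5.1) and (5.3). By (3.2), each term of the second kind tends to $0$ with $r$, and so does $F(t,\eta)-F(t-r,\eta)$.

Let $r\to0$, then $M\to\infty$, then $\varepsilon\to0$. For both choices of $g$ we obtain
$$V(t,y+e)-V(t,y)\le\max\big(e\,I_k(t,\omega)\big).$$
Exchanging $y$ and $y+e$ gives the corresponding lower bound.

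In case 3, add (5.4) for $e$ and for $-e$. Vertical concavity gives $V(t,y+e)+V(t,y-e)\le2V(t,y)$. Since $V(t,\cdot)$ is continuous, it is concave. ∎

Let $\rho$ be a smooth probability density supported in $[-\delta/4,\delta/4]$. Define
$$v(t,y)=\int V(t,y+z)\rho(z)\,dz\quad\text{for } |y-\omega(t)|<\tfrac34\delta,\qquad\theta^k(t,\omega)=\partial_yv(t,\omega(t)).$$
Put $\theta^k(t,\omega)=0$ if $\omega_t\notin B_k$.

The function $v$ and its first three $y$-derivatives are bounded by $C$. By Lemma 5.1, $\theta^k(t,\omega)\in I_k(t,\omega)$ when $\omega_t\in B_k$. The function $V$ depends only on $\omega_t$. It is upper semicontinuous in $\omega$, because the constraint is open, and continuous in $y$. Hence $\theta^k$ is adapted.

**Lemma 5.2 (Supersolution inequality).** *Let $\omega\in\Omega\cap B_k$ and $s<s'$, and let $|y-\omega(r)|\le\delta/2$ for all $r\in[s,s']$. Put $h=s'-s$ and $\nu=\int_s^{s'}a(r,\omega)^2dr$. Then*

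$$v(s,y)\ge v(s',y)+\tfrac12\nu\,\partial_y^2v(s',y)-\beta h-Ch^{3/2}.\tag{5.5}$$

*In case 1, $\partial_y^2v$ may be replaced by its positive part.*

*Proof.* Let $|x-\omega(r)|\le3\delta/4$ on $[s,s']$, and let $(\eta,\gamma)$ be $\varepsilon$-optimal at $(s,x)$. Continue $\eta$ as $S=S^{s,\eta}$. Continue $\gamma$, with the same Brownian motion, as
$$\gamma(r)=x+N(r),\qquad N(r)=\int_s^ra(u,\omega)\,dW(u).$$
The path $\omega$ is fixed, so $N(s')$ is centered Gaussian with variance $\nu$.

Let $\tau_0$ be the first time after $s$ at which $|N|$ or $|S-\eta(s)|$ reaches $\delta/8$, and let $\tau=\tau_0\wedge s'$. Up to $\tau$, the path $S$ stays in $B_{2k}$ and $\gamma$ stays within $\delta$ of $\omega$. A fourth moment bound gives $\mathbb P(\tau_0\le s')\le Ch^2$.

Put $Z=\gamma-S$ and $Z^*(r)=\|Z\|_r$, so that $\Phi=(Z^*)^2-2Z^*|Z|+2Z^2$. On $[s,\tau]$, $Z$ is a continuous martingale and
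$$d\Phi=2(Z^*-|Z|)\,dZ^*-2Z^*\,d|Z|+4Z\,dZ+2\,d[Z].$$
The first term vanishes, since $Z^*$ increases only when $|Z|=Z^*$. As $|Z|$ is a submartingale, the drift of $\Phi$ is at most $2\,d[Z]$. Moreover,
$$\frac{d[Z]}{dr}=\big(a(r,\omega)-a(r,S)\big)^2\le L^2(\delta+Z^*)^2\le2L^2\delta^2+4L^2\Phi.$$
Since $p'=-8L^2p$, the drift of $p\Phi$ is at most $\beta\,dr$. By Lemma 3.3 and optional stopping, $J(r)=F(r,S)+p(r)\Phi(r,Z)$ satisfies
$$\mathbb EJ(\tau)\le V(s,x)+\varepsilon+\beta h.$$

On $\{\tau_0>s'\}$ the continued pair is admissible at $(s',x+N(s'))$, so $J(\tau)\ge V(s',x+N(s'))$. Elsewhere $J(\tau)\ge-L$. Since $V$ is bounded, letting $\varepsilon\to0$ gives
$$V(s,x)\ge\mathbb E\big[V(s',x+N(s'))\mathbf 1_{\{|N(s')|<\delta/8\}}\big]-\beta h-Ch^2.$$
Put $x=y+z$ and integrate against $\rho(z)\,dz$. We obtain the same inequality for $v$ at $y$. Now expand $v(s',\cdot)$ to second order at $y$. The linear term vanishes by symmetry. The remainder and the truncation contribute at most $Ch^{3/2}$. This proves (5.5).

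In case 1 we may instead continue both $\eta$ and $\gamma$ as constants. The pair is then admissible at $(s',x)$. The value of $\Phi$ is unchanged, $p$ decreases, and $F$ does not increase, by time decay. Thus $V(s,x)\ge V(s',x)$, and so $v(s,y)\ge v(s',y)$. Together with (5.5), this gives the last claim. ∎

*Proof of Proposition 4.3.* It remains to prove (4.1). Fix $\omega\in\mathcal U\cap B_k$ and put $\Gamma(t)=\partial_y^2v(t,\omega(t))$. Let $\tilde\Gamma=\Gamma^+$ in case 1, and $\tilde\Gamma=\Gamma$ otherwise.

We first check that $\Gamma$ has one-sided limits at every time $t_*$. For $|y-\omega(t_*)|\le\delta/4$, (5.5) shows that $s\mapsto v(s,y)-Cs$ is non-increasing near $t_*$. It therefore has one-sided limits at $t_*$. The functions $v(s,\cdot)$ are bounded in $C^3$, so these limits hold in $C^2$, by the Arzelà-Ascoli theorem. Hence $\Gamma$ has one-sided limits, and it is a uniform limit of step functions.

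Take $n$ so large that $\omega$ oscillates by at most $\delta/2$ on each cell. Let $h_l$ and $\nu_l$ be the quantities of Lemma 5.2 for $[t_l,t_{l+1}]$, and write $v_l=v(t_l,\omega(t_l))$. Apply Taylor's formula to $v(t_l,\cdot)$, and Lemma 5.2 with $y=\omega(t_{l+1})$. This gives
$$\theta^k(t_l,\omega)\Delta_l\omega-(v_{l+1}-v_l)\ge\tfrac12\big(\tilde\Gamma(t_{l+1})\nu_l-\Gamma(t_l)(\Delta_l\omega)^2\big)-\beta h_l-C\big(h_l^{3/2}+|\Delta_l\omega|^3\big).$$

Sum over $i\le l<j$. The terms multiplied by $C$ have a total that tends to $0$. The first terms on the right sum to

$$\frac12\int_{t_i}^{t_j}\big(\tilde\Gamma(t)\,a(t,\omega)^2dt-\Gamma(t)\,d[\omega](t)\big)+o(1),\tag{5.6}$$

uniformly in $i$ and $j$. Indeed, this holds when $\Gamma$ and $\tilde\Gamma$ are step functions, because the discrete quadratic variations converge uniformly to a continuous limit. It extends by uniform approximation.

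The integral in (5.6) is non-negative in each case.

- In case 1, its measure dominates $\Gamma^+(a^2dt-d[\omega])\ge0$.
- In case 2, it vanishes.
- In case 3, $\Gamma\le0$ by Lemma 5.1, and $a^2dt\le d[\omega]$.

Finally, replace $v_i$ and $v_j$ by $F(t_i,\omega)$ and $F(t_j,\omega)$. By Lemma 5.1 this costs at most $2L\delta+L^2/A$. By (5.1), the sum in (4.1) is at least $-2^{-k-1}-o(1)$, uniformly in $i\le j$. ∎

## 6. Convexity as a condition for robustness

By Theorem 4.2, each result of this section yields a robust delta hedge on $\mathcal A^\le$. The first uses the payoff condition of [19, Section 4.5], imposed on càdlàg paths.

**Proposition 6.1 (Vertically convex payoffs).** *Suppose that $\sigma$ depends only on time. Suppose that $e\mapsto H(\omega(1+e\mathbf 1_{[t,T]}))$ is convex on $(-1,\infty)$ for all $t$ and all $\omega\in D_+$. Then $F$ has time decay.*

*Proof.* Take a grid $s=s_0<\dots<s_M=t$. Let $S^M$ be $S=S^{s,\omega}$, frozen at its left endpoint on each interval $[s_{j-1},s_j)$. With $Y_j=S(s_j)/S(s_{j-1})$,
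$$S^M=S^{t,\omega_s}\prod_{j=1}^M\big(1+(Y_j-1)\mathbf 1_{[s_j,T]}\big).$$
The $Y_j$ have mean one, and they are independent of each other and of $S^{t,\omega_s}$. The payoff $H(S^M)$ is convex in each $Y_j$ separately. Applying Jensen's inequality $M$ times gives $\mathbb EH(S^M)\ge F(t,\omega_s)$. As the mesh tends to $0$, $S^M\to S$ uniformly, and $\mathbb EH(S^M)\to F(s,\omega)$ by dominated convergence. ∎

The restriction on $\sigma$ cannot simply be dropped. The scaling argument of [19, Sections 4.4–4.5] requires a volatility independent of the path, and [20] gives convex payoffs which are not robust in a local volatility model.

A functional $\Psi$ on $C([0,T],\mathbb R)$ is *directionally convex* if
$$\Psi(x+y+z)-\Psi(x+y)-\Psi(x+z)+\Psi(x)\ge0\qquad\text{for all $x$ and all }y,z\ge0.$$
The next result extends the robustness theorem of [20] to continuous monitoring.

**Proposition 6.2 (Local volatility).** *Suppose that $\sigma(t,\omega)=\sigma(t,\omega(t))$. Suppose that $H$ agrees on $\Omega$ with a continuous, directionally convex functional $\Psi$ of polynomial growth. Then $F$ has time decay.*

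*Proof.* We use the following case of the theorem in [15, Section 3.3]. Let $0\le b_1\le b_2$ be measurable on $[0,T]\times\mathbb R$, uniformly Lipschitz in space, and bounded at $x=0$. Let $dX^i=b_i(u,X^i)\,dW$, with the same initial value. Then $\mathbb E\tilde\Psi(X^1)\le\mathbb E\tilde\Psi(X^2)$ for every continuous, directionally convex $\tilde\Psi$ of polynomial growth.

The function $a(u,x)=x\sigma(u,x)$, extended by $0$ for $x\le0$, is uniformly Lipschitz by Assumption 3.1. Take $b_1=a\mathbf 1_{[t,T]}(u)$, $b_2=a\mathbf 1_{[s,T]}(u)$, the initial value $\omega(s)$, and $\tilde\Psi(x)=\Psi(\omega_s-\omega(s)+x)$. The two expectations are $F(t,\omega_s)$ and $F(s,\omega)$. ∎

The last criterion is the non-smooth form of a non-negative Gamma. It covers average-type payoffs in the Hobson-Rogers model [14] with a bounded Lipschitz volatility function of the first offset. A similar domination by a measure is used in [7].

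**Proposition 6.3 (Vertically convex prices).** *Let $\mu$ be a finite measure on $[0,T]$, and put*
$$d_t(\omega,\omega')=\Big|\log\frac{\omega(t)}{\omega'(t)}\Big|+\int_{[0,t)}\Big|\log\frac{\omega}{\omega'}\Big|\,d\mu.$$
*Suppose that $|\sigma(t,\omega)-\sigma(t,\omega')|\le Cd_t(\omega,\omega')$, and that $|H(\omega)-H(\omega')|\le CR^qd_T(\omega,\omega')$ on $B_R$. If $F$ is vertically convex, then it has time decay.*

*Proof.* The Gronwall argument of Lemma 3.3 now gives $|F(t,\zeta)-F(t,\zeta')|\le CR^qd_t(\zeta,\zeta')$ on $B_R$. Apply this to $\zeta=S^{s,\omega}$ and to the path $\zeta'$ which equals $\omega_s$ before $t$ and jumps to $\zeta(t)$ at $t$. We get
$$F(s,\omega)=\mathbb EF(t,\zeta)\ge\mathbb EF(t,\zeta')-C'\mu([s,t))\sqrt{t-s},$$
where $C'$ depends on $\omega$ only through a radius $R$ with $\omega\in B_R$. Since $\mathbb E\zeta(t)=\omega(s)$, Jensen's inequality gives $\mathbb EF(t,\zeta')\ge F(t,\omega_s)$.

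Now subdivide $[s,t]$ with mesh $h$, and apply this estimate along $\omega_s$ on each piece. The total error is at most $C'\mu([0,T])\sqrt h$, which tends to $0$. ∎

We do not know whether vertical convexity of $F$ implies time decay without such a measure $\mu$. The converse implication is false, by Example 8.2.

## 7. Failure of the plain Riemann sums

Theorem 4.2 samples a regularized delta. We now show that sampling the delta itself, as in Föllmer's integral, would make the theorem false.

Let $\sigma>0$ be constant. Choose a sequence $(s_l,K_l)$ dense in $(0,T)\times(0,\infty)$, with $s_l\notin\bigcup_n\pi^n$, and set
$$H(\omega)=\sum_{l\ge1}2^{-l}(\omega(s_l)-K_l)^+.$$
This payoff is convex and Lipschitz, so Proposition 6.1 applies. Let $c_l(t,x)$ be the Black-Scholes price of the $l$-th call. For $t\notin\{s_l\}$, dominated convergence shows that $\partial F(t,\omega)$ is the single point $D(t,\omega(t))$, where
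$$D(t,x)=\sum_{s_l>t}2^{-l}\partial_xc_l(t,x)\in[0,1].$$
The function $D$ is continuous and non-decreasing in $x$. For an interval $I$, the plain gain is
$$G^I_n(\omega)=\sum_{[t_i,t_{i+1}]\subset I}D(t_i,\omega(t_i))\,\Delta_i\omega.$$

**Proposition 7.1.** *There is a path $\omega\in\Omega$ with $[\omega]=0$ such that $\liminf_nG_n^I(\omega)=-\infty$ for every non-degenerate interval $I\subset[0,T]$ with endpoints in $T\mathbb Q$.*

*Proof.* Let $v_2(f)$ be the supremum, over all partitions, of the sums of squared increments of $f$. Let $\mathcal X$ be the closure of the Lipschitz functions for the complete norm $\|f\|_T+v_2(f)^{1/2}$. Every element of $\mathcal X$ has zero quadratic variation along $\Pi$. The positive elements form an open subset $\mathcal X_+$, which is a Baire space. The sets
$$O_{I,M}=\{\omega\in\mathcal X_+:G^I_n(\omega)<-M\text{ for some }n\ge M\},\qquad M\in\mathbb N,$$
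are open. It suffices to show that they are dense.

Let $\omega$ be positive and Lipschitz, and let $0<r<\frac12\min\omega$. After shifting $\omega$ by a constant of size less than $r$, we may assume that $\omega(s_l)=K_l$ for some $s_l$ in the interior of $I$. Then $\partial_x^2c_l(t,\omega(t))\to\infty$ as $t\uparrow s_l$. So for any $\Lambda>0$ there are an interval $J\subset I$ and $\epsilon_0>0$ such that
$$D(t,\omega(t)+\epsilon)-D(t,\omega(t)-\epsilon)\ge2\Lambda\epsilon\qquad\text{for } t\in J,\ 0<\epsilon\le\epsilon_0.$$

Choose $N$ with $\epsilon=r/\sqrt N\le\epsilon_0$. Choose $n\ge M$ such that $J$ contains $2N+1$ consecutive points of $\pi^n$. Let $z$ be piecewise linear, with values $0,\epsilon,0,\dots,\epsilon,0$ at these points, and zero outside their span. Then $v_2(z)\le2N\epsilon^2=2r^2$, so $z$ has norm at most $3r$.

Writing $\mathrm{TV}$ for total variation, we have
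$$G_n^I(\omega+z)+G_n^I(\omega-z)\le2\,\mathrm{TV}(\omega)+\sum_i\big[D(t_i,(\omega+z)(t_i))-D(t_i,(\omega-z)(t_i))\big]\Delta_iz .$$
Only the $N$ peaks contribute to the last sum, and there $\Delta_iz=-\epsilon$. The sum is therefore at most $-2\Lambda N\epsilon^2=-2\Lambda r^2$. For large $\Lambda$, one of the paths $\omega\pm z$ lies in $O_{I,M}$. It is within $4r$ of the original path. ∎

The losses occur in every time interval, so they cannot be removed by treating the integral as improper at isolated times. Along the same path, the strategies of Theorem 4.2 super-replicate $H$, and their positions converge to $D(t,\omega(t))$ for every $t\in(0,T]\setminus\{s_l\}$.

## 8. Examples

**Example 8.1 (Convex payoffs).** Every convex payoff satisfying Assumption 3.2 meets the condition of Proposition 6.1. In the Black-Scholes model with bounded time-dependent volatility, this gives robust delta hedges for arithmetic Asian options, lookback options, and calls on the maximum drawdown
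$$\mathrm{MDD}(\omega)=\sup_{s\le t}\big(\omega(s)-\omega(t)\big).$$

**Example 8.2 (Robustness without convexity).** Let $\sigma(t,\omega)=\sigma(\omega(t))$, and let $H=f(\sup\omega,\mathrm{MDD}(\omega))$ with $f$ Lipschitz and non-decreasing in each variable. The maximum and the drawdown of $S^{t,\omega_s}$ have the same joint law as those of $S^{s,\omega}$ over the shorter interval $[0,T-(t-s)]$. Hence $F$ has time decay, and there is a robust delta hedge.

This includes the capped lookback $\min(\sup\omega,K)$. When $\sup\omega_t<K$, its Black-Scholes price is a bounded, non-decreasing, non-constant function of the vertical perturbation. It is therefore not vertically convex.

**Example 8.3 (Geometric Asian calls).** Let $\sigma>0$ be constant, and let
$$H(\omega)=\Big(\exp\Big(\frac1T\int_0^T\log\omega(t)\,dt\Big)-K\Big)^+ .$$
Along the constant path $\omega\equiv x$,
$$F(0,\omega)\le\mathbb E\exp\Big(\frac1T\int_0^T\log S(t)\,dt\Big)=xe^{-\sigma^2T/12}.$$
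If $K<x(1-e^{-\sigma^2T/12})$, this is less than $x-K=H(\omega)$. Time decay fails, and no strategy started from the model price super-replicates along this path. The robustness stated for this option in [19, Section 4.7.2] therefore does not hold deep in the money. The reason is that $e\mapsto(1+e)^{(T-t)/T}$ is concave.
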